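\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\bC{{\mathbb C}} \def\bP{{\mathbb P}} \def\bZ{{\mathbb Z}}
\def\cO{{\mathcal O}} \def\cP{{\mathcal P}}
\def\fb{{\mathfrak b}} \def\fS{{\mathfrak S}}

\begin{document}

\title[Pencils with large order of reducibility]{On pencils of plane curves with large total order of reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total order of reducibility of a pencil of plane curves of degree $d$ counts the extra components of its reducible members. It is known to be at most $d^2-1$, while the classical series of examples give $3(d-1)$. Using flat orbifold structures on the plane, we construct pencils of order $\lfloor 7(d-1)/2\rfloor$ in every degree, and of order $\lceil 11(d-1)/3\rceil$ in every degree of the form $a^2+ab+b^2$. For $d\geq 19$, we prove that these two series give the exact maximum among all pencils defined by an algebraic net.
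\end{abstract}

\maketitle

\section{Introduction}

Let $\cP$ be a pencil of curves of degree $d\geq2$ in the complex projective plane, whose general member is reduced and irreducible. Write $n(C)$ for the number of distinct irreducible components of a curve $C$. The \emph{total order of reducibility} of $\cP$ is
$$\rho(\cP)=\sum_{C\in\cP}\big(n(C)-1\big).$$
This paper is concerned with the following question.

\begin{problem}\label{pb}
What is the largest value $\rho(d)$ of $\rho(\cP)$ for pencils of degree $d$?
\end{problem}

Bounds on the number of reducible members go back to Poincar\'e. Ruppert \cite{Ru} showed that there are at most $d^2-1$ of them. Stein \cite{St} proved $\rho(\cP)\leq d-1$ for the pencil defined by a polynomial, and Lorenzini \cite{Lo} and Vistoli \cite{Vi} obtained
$$\rho(d)\leq d^2-1$$
in general (see \cite{AHS}, \cite{Bo}, \cite{BC} for variants and refinements). This is an equality for $d\leq3$: the Hesse pencil contains four triangles, so $\rho(3)=8$. The optimality of the bound for larger $d$ was questioned in \cite[p.~254]{Vi} and \cite[Question 1]{AHS}.

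Much less has been done on examples. Ruppert \cite{Ru} found pencils with $3(d-1)$ reducible members. The same order is reached by any pencil with three members that are unions of $d$ lines, and there is a classical way to produce these (see \cite{Y1}).

\begin{defn}\label{net}
Let $\Gamma$ be a cubic with at most nodes in the dual plane, and let $K\subset \operatorname{Pic}^0(\Gamma)$ be a subgroup of order $d$. It acts on the smooth locus of $\Gamma$. Take a line meeting $\Gamma$ transversally in three points with distinct $K$-orbits. Each orbit is a set of $d$ lines of the original plane, and these three curves of degree $d$ lie in a pencil. We call it the \emph{pencil of an algebraic net}.
\end{defn}

It is natural to try to improve on $3(d-1)$ with further members made of lines. But a pencil has at most four such members, by results of Stipins \cite{Sti} and Yuzvinsky \cite{Y2} (see also \cite{PY}), and the only known example with four is the Hesse pencil. Restrictions on members whose components have bounded degree are given in \cite{CL} and \cite{Su}. We know of no series of examples in the literature with $\rho(\cP)\geq cd$ for a constant $c>3$.

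We show that such series exist, and that the value $8$ of the Hesse pencil is a term of one of them.

\begin{thm}\label{A}
Let $d\geq3$ be of the form $a^2+ab+b^2$ with $a,b\in\bZ$. There exists a pencil $\cP$ of degree $d$, with $d^2$ distinct base points, such that
$$\rho(\cP)=\left\lceil \tfrac{11}{3}(d-1)\right\rceil .$$
All the components of its reducible members are lines or cubics.
\end{thm}

A second construction gives a slightly smaller number, but works in every degree.

\begin{thm}\label{B}
For every $d\geq2$ there exists a pencil $\cP$ of degree $d$, with $d^2$ distinct base points, such that
$$\rho(\cP)=\left\lfloor \tfrac{7}{2}(d-1)\right\rfloor .$$
All the components of its reducible members are lines or conics.
\end{thm}

Thus $\rho(d)>3(d-1)$ for every $d\geq3$, and
$$\liminf_{d\to\infty}\frac{\rho(d)}{d}\geq\frac72,\qquad \limsup_{d\to\infty}\frac{\rho(d)}{d}\geq\frac{11}3 .$$
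Both series consist of pencils of algebraic nets. For that class we solve Problem~\ref{pb} in all large degrees.

\begin{thm}\label{C}
Let $d\geq19$. The largest total order of reducibility of the pencil of an algebraic net of degree $d$ is
\begin{enumerate}
\item $\lceil 11(d-1)/3\rceil$ if $d$ is of the form $a^2+ab+b^2$,
\item $\lfloor 7(d-1)/2\rfloor$ otherwise.
\end{enumerate}
\end{thm}

For arbitrary pencils our results are lower bounds only: we do not determine $\rho(d)$.

The method is the following. An irreducible cubic $\Gamma$ defines an orbifold structure on the plane, uniformized by an abelian surface or a torus. These structures are classical, and the compact ones appear in the classification of Kaneko, Tokunaga and Yoshida \cite{KTY}. Isogenies induce orbifold coverings between them, known in dynamics as Latt\`es and Chebyshev maps (see \cite{Ro} for the former). The pencil of an algebraic net is the pull-back of a pencil of lines by such a covering, so counting components becomes a computation with lattices. The extra components in Theorem \ref{A} come from two lines whose preimages in the abelian surface split into elliptic curves. Pull-backs by self-maps of the plane were used by Hirano \cite{Hi} and Chmutov \cite{Ch} for a different purpose, namely to produce many singular points.

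Section $2$ describes the orbifolds and explains how to count components. Section $3$ deals with smooth cubics and proves Theorem \ref{A}. Section $4$ deals with singular cubics and proves Theorem \ref{B}. Theorem \ref{C} is deduced in section $5$.

\section{Flat orbifolds and their coverings}

\subsection{The orbifolds}

Let $G$ be an elliptic curve or $\bC^*$. We write it additively when treating both cases together. Put
$$A=\{(x_1,x_2,x_3)\in G^3:\ x_1+x_2+x_3=0\},$$
and let $\pi:A\to U$ be the quotient by the symmetric group $\fS_3$. Then $U$ is open in a projective plane $P$:
\begin{enumerate}
\item If $G=E$ is an elliptic curve, then $U=P$ is the linear system $|3\cdot 0|$, and $\pi(x)$ is the divisor $[x_1]+[x_2]+[x_3]$.
\item If $G=\bC^*$, then $U=\bC^2$ has as coordinates the elementary symmetric functions $e_1,e_2$, and $P$ is obtained by adding the line at infinity.
\end{enumerate}

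We denote by $m_q\subset P$ the line corresponding to a point $q$ of the dual plane $P^\vee$. For $g\in G$, the triples containing $g$ form a line. In case (2) its equation is
\begin{equation}\label{weblines}
g^3-e_1g^2+e_2g-1=0 .
\end{equation}
This identifies $G$ with the smooth locus of a cubic $\Gamma\subset P^\vee$, which is smooth in case (1) and has one node in case (2). Every irreducible cubic with at most nodes arises in this way. In case (1), $m_q$ is the linear system cut on $E=\Gamma$ by the lines through $q$.

The map $\pi$ is \'etale at the triples with distinct entries. It is branched with order $2$ along the dual curve $\Delta$ of $\Gamma$, so it uniformizes the orbifold $(U,\frac12\Delta)$.

\subsection{Orbifold coverings}

Let $K\subset G$ be a subgroup of order $d$ and let $\psi:G\to G'=G/K$ be the quotient map. For $G=\bC^*$, we identify $\psi$ with the $d$-th power map. Objects attached to $G'$ carry a prime. Applying $\psi$ to each entry gives an \'etale covering $\psi_A$ of degree $d^2$ and a diagram
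\[
\xymatrix{A \ar[r]^{\psi_A}\ar[d]_{\pi} & A'\ar[d]^{\pi'}\\
U\ar[r]_{\Psi} & U'.}
\]

\begin{lem}\label{cover}
The map $\Psi$ extends to a morphism $P\to P'$ with $\Psi^*\cO(1)=\cO(d)$. It is \'etale over the triples with distinct entries. For $g'\in G'$ we have
$$\Psi^*m_{g'}=\sum_{\psi(g)=g'}m_g .$$
\end{lem}

\begin{proof}
If $G$ is elliptic, $\Psi$ is a finite morphism of degree $d^2$ between planes, so $\Psi^*\cO(1)=\cO(d)$. If $G=\bC^*$, the components of $\Psi$ are $\sum x_i^d$ and $\sum x_i^{-d}$. As polynomials in $e_1,e_2$ they have degree $d$, with leading forms $e_1^d$ and $e_2^d$. This proves the first assertion.

The second follows from the diagram, because a preimage of a triple with distinct entries has distinct entries. Finally, $\Psi^*m_{g'}$ has degree $d$ and contains the $d$ lines $m_g$.
\end{proof}

Consequently, the pencils of Definition \ref{net} with $\Gamma$ irreducible are the pencils
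\begin{equation}\label{pencil}
\cP_\ell=\{\Psi^*m_q:\ q\in\ell\},
\end{equation}
where $\ell\subset P'^\vee$ is a line meeting $\Gamma'$ transversally. By Lemma \ref{cover}, $\cP_\ell$ has $d^2$ distinct base points. Its general member is therefore smooth, hence irreducible.

We call
$$\varepsilon(\cP)=\rho(\cP)-3(d-1)$$
the \emph{excess} of a pencil. The three points of $\ell\cap\Gamma'$ contribute $3(d-1)$ to $\rho(\cP_\ell)$, so
\begin{equation}\label{excess}
\varepsilon(\cP_\ell)=\sum_{q\in\ell\setminus\Gamma'}\big(n(\Psi^*m_q)-1\big).
\end{equation}

\subsection{Counting components}

Let $L'=H_1(A',\bZ)$ and let $L\subset L'$ be the image of $H_1(A,\bZ)$. It has index $d^2$. For an irreducible curve $C\subset A'$ with normalization $\tilde C$, let $M_C\subset L'$ be the image of $H_1(\tilde C,\bZ)$.

\begin{lem}\label{count}
Let $m\subset P'$ be a line meeting $U'$. Let $C$ be an irreducible component of $\pi'^{-1}(m)$ and let $H\subset\fS_3$ be its stabilizer. Then $\psi_A^{-1}(C)$ has $[L':L+M_C]$ irreducible components, and $n(\Psi^*m)$ is the number of orbits of $H$ on them.
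\end{lem}

\begin{proof}
The normalization of $\psi_A^{-1}(C)$ is $\tilde C\times_{A'}A$. This is an \'etale covering of $\tilde C$ with group $L'/L$, whose monodromy is the image of $M_C$. This gives the number of components.

Every component of $\Psi^*m$ meets $U$. For $G=\bC^*$, this is seen on the leading forms in the proof of Lemma \ref{cover}. So these components correspond to the $\fS_3$-orbits of components of $\psi_A^{-1}(\pi'^{-1}(m))$. As $\fS_3$ is transitive on the components of $\pi'^{-1}(m)$, these orbits correspond to the $H$-orbits of components lying over $C$.
\end{proof}

On an abelian surface, the index of $M_C$ is controlled by adjunction.

\begin{lem}\label{index}
Suppose that $A'$ is an abelian surface and that $C^2>0$. Then $k=[L':M_C]$ is finite, and $C^2/k$ is an even integer at least equal to $2g(\tilde C)-2$.
\end{lem}

\begin{proof}
Since $C^2>0$, the curve $C$ generates $A'$, so $k$ is finite. Let $B\to A'$ be the isogeny of degree $k$ defined by $M_C$. The map $\tilde C\to A'$ lifts to $B$, and its image $C_1$ is birational to $C$. The pull-back of $C$ to $B$ is therefore the sum of $k$ translates of $C_1$. Hence $kC^2=k^2C_1^2$, and
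$$C^2/k=C_1^2=2p_a(C_1)-2\geq 2g(\tilde C)-2. \qedhere$$
\end{proof}

\section{Smooth cubics}

In this section $G=E$ and $G'=E'$ are elliptic curves. For $q\in P'^\vee\setminus E'$, the projection from $q$ is a map
$$h_q:E'\to m_q\simeq\bP^1$$
of degree $3$. Its points of total ramification correspond to the flex tangents of $E'$ through $q$. Let $\delta(q)\leq3$ be their number. We say that $q$ is a \emph{Galois point} if $h_q$ is a Galois covering. This happens exactly when all local monodromies are $3$-cycles, that is, when $\delta(q)=3$.

\subsection{Points that are not Galois}

\begin{prop}\label{nonGalois}
Let $q\notin E'$ with $\delta(q)\leq 2$. Then $\Psi^*m_q$ is irreducible, except possibly when $\delta(q)=2$ and $3\mid d$. In that case it has at most three components.
\end{prop}

\begin{proof}
The curve $C=\pi'^*m_q$ parametrizes the ordered fibres of $h_q$. The general fibre has three distinct points, so $C$ is reduced. The monodromy group is $\fS_3$, so $C$ is irreducible and $\tilde C$ is the Galois closure of $h_q$. Moreover $C^2=\deg\pi'=6$.

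Write $\delta=\delta(q)$. The map $h_q$ has $\delta$ total and $6-2\delta$ simple branch points, so
$$2g(\tilde C)-2=-12+3(6-2\delta)+4\delta=6-2\delta .$$
By Lemma \ref{index}, $[L':M_C]=1$ if $\delta\leq1$, and $[L':M_C]\in\{1,3\}$ if $\delta=2$. The index $[L':L+M_C]$ divides both this number and $d^2$. We conclude by Lemma \ref{count}.
\end{proof}

\subsection{Galois points}

Put $\omega=e^{2\pi i/3}$, $R=\bZ[\omega]$ and $\theta=1-\omega$.

\begin{lem}\label{Galoispoints}
If $E'$ has a Galois point, then $E'\simeq\bC/R$. This curve has exactly three Galois points $q_b$, indexed by $b\in\theta^{-1}R/R$, and $h_{q_b}$ is the quotient by
$$\sigma_b(x)=\omega x+b .$$
They are not collinear. The line $\ell$ through two of them is transversal to $E'$, and every other point $q\in\ell\setminus E'$ has $\delta(q)=0$.
\end{lem}

\begin{proof}
Let $q$ be a Galois point. A generator $\sigma$ of the Galois group is not a translation, because the quotient is rational. So $E'\simeq\bC/R$ and, after replacing $\sigma$ by $\sigma^2$ if necessary, $\sigma(x)=\omega x+b$ for some $b\in E'$.

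Any map of this form has order $3$, and its orbits form a base point free pencil, which determines $b$. We have
$$x+\sigma(x)+\sigma^2(x)=(2+\omega)b,$$
and $2+\omega$ is an associate of $\theta$. Hence this pencil lies in $|3\cdot0|$ if and only if $b\in\theta^{-1}R/R$.

Now choose coordinates in which $E'$ is the cubic $X^3+Y^3+Z^3=0$. The three coordinate points are Galois points, so they are the $q_b$. The nine flex tangents are the components of
$$(X^3+Y^3)(Y^3+Z^3)(Z^3+X^3)=0 .$$
The line $Z=0$ is transversal to $E'$. It meets the flex tangents only at two coordinate points and at the three points of $E'\cap\{Z=0\}$. The other two lines are symmetric to this one.
\end{proof}

Suppose that $E'=\bC/R$. Then $E=\bC/\Lambda$, where $\Lambda\subset R$ has index $d$. Let
$$\fb=\Lambda+\omega\Lambda,\qquad \nu=[R:\fb].$$
Thus $\fb$ is the ideal generated by $\Lambda$. The integer $\nu$ divides $d$. Since $R$ is principal, $\nu$ is of the form $a^2+ab+b^2$.

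\begin{prop}\label{Galois}
The number of components of $\Psi^*m_{q_b}$ is
$$\frac{\nu+2}{3}\ \text{ if }3\nmid\nu,\qquad
\frac{\nu}{3}+2\ \text{ if }3\mid\nu,\ b=0,\qquad
\frac{\nu}{3}\ \text{ if }3\mid\nu,\ b\neq0 .$$
Each of them has degree $d/\nu$ or $3d/\nu$.
\end{prop}

\begin{proof}
The curve $\pi'^{-1}(m_{q_b})$ has two components, exchanged by the transpositions. One of them is the elliptic curve
$$C=\{(x,\sigma_b(x),\sigma_b^2(x))\}=\{x\in A':\ x_2-\omega x_1=b\}.$$
Its stabilizer is generated by $\tau(x_1,x_2,x_3)=(x_2,x_3,x_1)$.

The universal cover of $A$ and $A'$ is $V=\{z\in\bC^3:\sum z_i=0\}$, and $L=V\cap\Lambda^3$. Consider the linear form $u(z)=z_2-\omega z_1$ on $V$. It satisfies
$$u(L)=\fb,\qquad u\circ\tau=\omega^2u .$$
Let $\beta\in\theta^{-1}R$ lift $b$. The preimage of $C$ in $V$ is the union of the parallel lines $u=c$, for $c\in\beta+R$. Two of them have the same image in $A$ if and only if their values of $c$ agree modulo $\fb$. So the components of $\psi_A^{-1}(C)$ are indexed by the set
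$$S_b=(\beta+R)/\fb,$$
which has $\nu$ elements, and $\tau$ acts on it by multiplication by $\omega^2$.

The fixed points of $\tau$ in $\theta^{-1}R/\fb=\coprod_bS_b$ form the group $\theta^{-1}\fb/\fb$, of order $3$. If $3\nmid\nu$, then $\theta$ does not divide $\fb$, and this group maps bijectively to $\theta^{-1}R/R$. So each $S_b$ contains one fixed point. If $3\mid\nu$, then $\theta^{-1}\fb\subset R$, and the three fixed points lie in $S_0$. All other orbits have three elements. Lemma \ref{count} now gives the stated numbers.

The components of $\psi_A^{-1}(C)$ are translates of one another, so they all have the same degree with respect to $\pi^*\cO(1)$. The map $\pi$ is \'etale at their general points. Hence the component of $\Psi^*m_{q_b}$ given by an orbit with $s$ elements has degree proportional to $s$. By Lemma \ref{cover}, the divisor $\Psi^*m_{q_b}$ is reduced of degree $d$, so this degree is $sd/\nu$.
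\end{proof}

\subsection{The first series of pencils}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\alpha\in R$ of norm $d$ and take $\Lambda=\alpha R$, so that $\nu=d$. Let $\ell$ be the line through $q_0$ and another Galois point. By Lemma \ref{Galoispoints} it is transversal to $E'$, so the pencil $\cP_\ell$ has $d^2$ distinct base points.

By Lemma \ref{Galoispoints} and Proposition \ref{nonGalois}, only the two Galois points contribute to \eqref{excess}. Proposition \ref{Galois} gives
$$\varepsilon(\cP_\ell)=2\cdot\frac{d-1}{3}\quad\text{if }3\nmid d,\qquad
\varepsilon(\cP_\ell)=\Big(\frac d3+1\Big)+\Big(\frac d3-1\Big)\quad\text{if }3\mid d .$$
In both cases $\varepsilon(\cP_\ell)=\lceil 2(d-1)/3\rceil$, which gives the required value of $\rho(\cP_\ell)$. The degrees of the components are given by Lemma \ref{cover} and Proposition \ref{Galois}.
\end{proof}

\begin{example}
For $d=3$ the pencil has four members made of three lines, and $\rho=8$. For $d=4$, the inequality $\rho(4)\geq11$ can be checked by hand. The quartics
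$$F=x(x^3-2y^3-2z^3),\qquad G=y(y^3-2x^3-2z^3)$$
meet in $16$ distinct points. Each is the union of a line and a cubic, and for $j=0,1,2$ the curve
$$F-\omega^jG=(x-\omega^jy)\big((x+\omega^jy)^3-2z^3\big)$$
is the union of four lines.
\end{example}

\section{Singular cubics}

For a singular cubic with only nodes, we have $\operatorname{Pic}^0(\Gamma)=\bC^*$ and $K=\mu_d$. There are three such cubics up to projective equivalence.

\subsection{A conic and a line}

We may suppose that the smooth points of $\Gamma$ are the lines
$$m_g:\ g^2z-gx+y=0,\qquad n_g:\ y=gz\qquad(g\in\bC^*).$$
In the coordinates $(\alpha:\beta:\gamma)$ of the line $\alpha z+\beta x+\gamma y=0$, the equation of $\Gamma$ is then $\beta(\alpha\gamma-\beta^2)=0$. The $K$-orbits are obtained by multiplying $g$ by the $d$-th roots of unity.

Put $z=1$, $x=a+b$ and $y=ab$. The Dickson polynomial $D_d(x,y,z)$ is the form of degree $d$ such that $D_d(a+b,ab,1)=a^d+b^d$. In the product $a^d+b^d=\prod_{\xi^d=-1}(a-\xi b)$, pair $\xi$ with $\xi^{-1}$. This gives the classical factorization
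\begin{equation}\label{Dickson}
D_d=x^{e}\prod_{j=1}^{\lfloor d/2\rfloor}\Big(x^2-4\cos^2\frac{(2j-1)\pi}{2d}\;yz\Big),
\end{equation}
where $e=0$ for $d$ even and $e=1$ for $d$ odd. So $D_d$ has $\lceil d/2\rceil$ distinct irreducible factors.

The map $\Psi=(D_d:y^d:z^d)$ is an endomorphism of the plane, induced by $(a,b)\mapsto(a^d,b^d)$. It satisfies
$$\Psi^*m_{g'}=\sum_{g^d=g'}m_g,\qquad \Psi^*n_{g'}=\sum_{g^d=g'}n_g .$$
Hence the pencils of algebraic nets on $\Gamma$ are again pull-backs of pencils of lines. They are given by \eqref{pencil}, with $\Gamma'=\Gamma$, and \eqref{excess} holds.

\begin{prop}\label{conicline}
Let $q=(\alpha:\beta:\gamma)\notin\Gamma$. Then $\Psi^*m_q$ is irreducible, unless $q=(0:1:0)$. Therefore $\varepsilon(\cP_\ell)=\lfloor(d-1)/2\rfloor$ if $\ell$ contains $(0:1:0)$, and $\varepsilon(\cP_\ell)=0$ otherwise.
\end{prop}

\begin{proof}
Since $\beta\neq0$, the curve $\Psi^*m_q$ does not contain the line $z=0$. Its affine part is the image of the curve
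$$(\beta+\gamma a^d)\,b^d+(\alpha+\beta a^d)=0$$
in the $(a,b)$-plane. The two coefficients are coprime, because $\alpha\gamma\neq\beta^2$. If $\alpha\neq0$ or $\gamma\neq0$, one of them has a simple root. The curve is then irreducible by Eisenstein's criterion, applied to $b$ or to $1/b$. If $\alpha=\gamma=0$, then $\Psi^*m_q$ is the curve $D_d=0$, and we apply \eqref{Dickson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take for $\ell$ the line $\alpha=\gamma$. It is transversal to $\Gamma$ and contains $(0:1:0)$. The corresponding pencil is
$$\lambda\,(y^d+z^d)+\mu\,D_d(x,y,z)=0 .$$
For $\mu=0$ and $\mu=\pm\lambda$ we get unions of $d$ lines, and for $\lambda=0$ we get the curve \eqref{Dickson}. By Proposition \ref{conicline},
$$\rho(\cP_\ell)=3(d-1)+\left\lfloor\tfrac{d-1}{2}\right\rfloor=\left\lfloor\tfrac72(d-1)\right\rfloor .$$
By \eqref{Dickson}, each of the $d$ lines of $y^d+z^d=0$ meets $D_d=0$ in $d$ distinct points, none of which is the common point $(1:0:0)$ of these lines. So there are $d^2$ distinct base points.
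\end{proof}

\subsection{The triangle and the nodal cubic}

\begin{prop}\label{others}
Let $\cP$ be the pencil of an algebraic net on $\Gamma$. If $\Gamma$ is a triangle, then $\varepsilon(\cP)=0$. If $\Gamma$ is an irreducible nodal cubic, then $\varepsilon(\cP)\leq4$.
\end{prop}

\begin{proof}
For a triangle, the three orbits are, in suitable coordinates, the curves $x^d=y^d$, $y^d=z^d$ and $z^d=x^d$. All other members of the pencil are smooth.

Suppose that $\Gamma$ is irreducible and nodal. We use section $2$ with $G=\bC^*$, so that
$$L'=\{v\in\bZ^3:\ v_1+v_2+v_3=0\}.$$
Let $q\notin\Gamma'$. The node of $\Gamma'$ corresponds to the line at infinity, so $m_q$ meets $U'$. Let $t$ be an affine coordinate on $m_q\cap U'$. The polynomial
\begin{equation}\label{cubicT}
T^3-e_1(t)T^2+e_2(t)T-1
\end{equation}
has degree one in $t$. It has no constant root, since $m_q$ is not one of the lines \eqref{weblines}. It is therefore irreducible. So the stabilizer of a component $C$ of $\pi'^{-1}(m_q)$ contains the $3$-cycles, and $M_C$ is stable under them.

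If $e_1(t)$ and $e_2(t)$ are both nonconstant, the roots of \eqref{cubicT} have valuations $-1,0,1$ at $t=\infty$. A small loop around a puncture of $\tilde C$ shows that $M_C$ contains a permutation of $(1,0,-1)$. The cyclic permutations of this vector generate $L'$. By Lemma \ref{count}, $\Psi^*m_q$ is irreducible.

If one of $e_1(t),e_2(t)$ is constant, the valuations are $\pm(-1,\frac12,\frac12)$. Then $M_C$ contains the cyclic permutations of $(-2,1,1)$, which generate a subgroup of index $3$. So $n(\Psi^*m_q)\leq3$.

The lines $m_q$, for $q\in\ell$, are the lines through a point of $U'=\bC^2$. Only two of them are parallel to a coordinate axis, so \eqref{excess} gives $\varepsilon(\cP)\leq4$.
\end{proof}

\section{The maximum for algebraic nets}

\begin{proof}[Proof of Theorem \ref{C}]
Call an integer a \emph{norm} if it is of the form $a^2+ab+b^2$. Put
$$\varepsilon_d=\left\lceil\tfrac23(d-1)\right\rceil\ \text{ if $d$ is a norm},\qquad
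\varepsilon_d=\left\lfloor\tfrac12(d-1)\right\rfloor\ \text{ otherwise}.$$
The pencils of Theorems \ref{A} and \ref{B} show that the excess $\varepsilon_d$ is attained. It remains to prove $\varepsilon(\cP)\leq\varepsilon_d$ for every pencil $\cP$ of an algebraic net. As $d\geq19$, we have $\varepsilon_d\geq\lfloor(d-1)/2\rfloor\geq9$. So Propositions \ref{conicline} and \ref{others} settle the case of singular cubics.

Suppose that the cubic is smooth and write $\cP=\cP_\ell$. Let $k$ be the number of Galois points on $\ell$. By Lemma \ref{Galoispoints}, $k\leq2$. Each of the nine flex tangents of $E'$ meets $\ell$ once, and three of them pass through each Galois point. Hence at most $\lfloor(9-3k)/2\rfloor$ points of $\ell\setminus E'$ have $\delta=2$. By Proposition \ref{nonGalois}, each of these contributes at most $2$ to \eqref{excess}, and contributes nothing if $3\nmid d$. The points with $\delta\leq1$ contribute nothing.

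If $k=0$, we obtain $\varepsilon(\cP)\leq8<\varepsilon_d$.

Suppose that $k\geq1$. Then $\nu$ is a norm dividing $d$, so $\nu\leq d/2$ when $d$ is not a norm. In all cases, therefore,
\begin{equation}\label{nu}
\left\lceil\tfrac23(\nu-1)\right\rceil\leq\varepsilon_d .
\end{equation}
If $k=2$, only the Galois points contribute, by Lemma \ref{Galoispoints}. Proposition \ref{Galois} then gives $\varepsilon(\cP)\leq\lceil2(\nu-1)/3\rceil$. If $k=1$ and $3\nmid d$, it gives $\varepsilon(\cP)=(\nu-1)/3$. In both cases we conclude by \eqref{nu}.

There remains the case $k=1$ and $3\mid d$, in which
$$\varepsilon(\cP)\leq\Big(\frac\nu3+1\Big)+6 .$$
If $d$ is a norm, then $d\geq21$ and
$$\frac\nu3+7\leq\frac d3+7\leq\frac{2d}3=\varepsilon_d .$$
If $d$ is not a norm, then $d\geq24$, because $21=4^2+4+1$ is a norm. Hence
$$\frac\nu3+7\leq\frac d6+7\leq\frac{d-2}2\leq\varepsilon_d . \qedhere$$
\end{proof}

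\begin{rem}
For pencils with $d^2$ distinct base points, the usual Euler characteristic count limits how far Theorem \ref{A} can be improved. All members of such a pencil are reduced, and the Milnor numbers of all their singular points add up to $3(d-1)^2$. A member with components of degrees $k_1,\dots,k_n$ contributes at least
$$\sum_{i<j}k_ik_j=\frac12\sum_ik_i(d-k_i)\geq\frac{(n-1)d}2 .$$
Therefore $\rho(\cP)\leq6(d-1)^2/d$. For this class of pencils, the upper limit of the maximal value of $\rho(\cP)/d$ thus lies between $11/3$ and $6$.
\end{rem}

Theorem \ref{C} leads to the following question.

\begin{problem}
Is $\limsup_{d\to\infty}\rho(d)/d$ equal to $11/3$?
\end{problem}

\end{document}
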